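# Exact Solution of the Bogoliubov Variational Dynamics of a Bose Gas Quenched to Unitarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao, Sun, Zhang and Zhai integrated the time-dependent Bogoliubov variational equations for a condensate quenched to unitarity. They found a long-time momentum distribution that looks exponential in a window and is the same for three potentials. We solve these nonlinear equations exactly in the zero-range limit. We prove that this limit is independent of the potential, and that the evolution at all times follows from one linear integral equation fixed by the two-body $T$-matrix. We then obtain the long-time behavior in closed form, with error estimates. The averaged momentum distribution is an algebraic function, and it accounts for the fitted exponent. The contact tends to $(16\pi^4)^{1/3}n^{4/3}$, and the condensate fraction decays as $t^{-1/2}$ instead of saturating.

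---

A Bose condensate suddenly brought to a scattering resonance is a strongly interacting system far from equilibrium. As long as three-body effects can be neglected, the density $n$ sets its only scales, $k_n=(6\pi^2n)^{1/3}$ and $t_n=2m/(\hbar k_n^2)$. Eigen *et al.* observed a prethermal momentum distribution in this system and described it by $e^{-\Lambda k/k_n}$ with $\Lambda=3.62$ [1].

The standard many-body description of this quench is the Bogoliubov variational ansatz, also known as Hartree-Fock-Bogoliubov or doublet theory [2–6]. Its short-time limit is a solved two-body problem [2,3,7,8]. Later times have been studied numerically. Sykes *et al.* found that the contact saturates near $12n^{4/3}$ [2]. Gao *et al.* fitted the time-averaged distribution with $\Lambda=5.1$–$5.2$ for three potentials, and explained its oscillations by assuming that the pairing field settles to a constant modulus [4]. Colussi *et al.* found a steady pairing field and an emergent Bogoliubov dispersion, and went on to include three-body correlations [6]. Reported late-time condensate fractions range from about $10\%$ [4] to nearly zero [2]. To our knowledge, none of these long-time quantities has been derived analytically.

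In this letter we derive them. The natural momentum scale is
$$k_*=(16\pi n)^{1/3}\approx0.947\,k_n .$$
There are three main results.

**I.** For every potential in a broad class tuned to its first resonance, the variational dynamics has the same zero-range limit.

**II.** In this limit the nonlinear problem reduces, at all times, to a linear integral equation with an explicit kernel.

**III.** The long-time average of the occupation number is
$$\bar n_k=\frac{2x^2+1}{4x\sqrt{1+x^2}}\;\mathrm{Re}\sqrt{1+\frac{i}{x^3}}-\frac12,\qquad x=\frac{k}{k_*}. \tag{1}$$
The oscillations about this average, the contact and the condensate fraction also have closed forms.

These are exact statements about the variational equations, with the range sent to zero before the time is sent to infinity. The ansatz itself remains an approximation to the gas. Proofs are in the supplementary material. We use units $\hbar=2m=k_*=1$, so that $n=1/16\pi$.

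*Two-Body Problem.* Let $V(\mathbf r)=r_0^{-2}U(\mathbf r/r_0)$, where $U$ is real and radial and $(1+r)^sU\in L^2$ for every $s$. We assume that $-\nabla^2+U/2$ has a zero-energy resonance and no eigenvalue. The square well, Gaussian and Yukawa potentials of Ref. [4] all qualify.

Write $\hat H=-2\nabla^2+V$ and $e_{\mathbf k}=e^{i\mathbf k\cdot\mathbf r}$. The only two-body input we need is
$$\langle e_{\mathbf p}|Ve^{-i\hat Ht}|e_{\mathbf k}\rangle=\chi(r_0p)\chi(r_0k)\,G(k^2,t)+O(r_0), \tag{2}$$
which holds uniformly in $\mathbf p$, $\mathbf k$ and $t\ge0$. The form factor $\chi$ is bounded and continuous, with $\chi(0)=1$. The function $G$ does not depend on the potential:
$$G(\epsilon,t)=\int_0^t\tau(s)e^{-2i\epsilon(t-s)}ds,\qquad \tau(s)=-8e^{i\pi/4}\sqrt{\frac{2\pi}{s}} .$$
This memory kernel is known from the two-body quench [7,8]. Its transform is the $T$-matrix at unitarity,
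$$T(z)=\int_0^\infty\tau(t)e^{2izt}dt=-\frac{8\pi}{\sqrt{-z}} . \tag{3}$$
All fractional powers are taken on the principal branch.

*Many-Body Problem.* The variational state in a volume $\mathcal V\to\infty$ is proportional to
$$\exp\Big[\sqrt{\mathcal V}\,\psi\,\hat a_0^\dagger+\tfrac12\sum_{\mathbf k\neq0}g_k\hat a_{\mathbf k}^\dagger\hat a_{-\mathbf k}^\dagger\Big]|0\rangle ,$$
with $\psi=\sqrt n$ and $g_k=0$ at $t=0$. Put $n_k=|g_k|^2/(1-|g_k|^2)$ and $\kappa_k=g_k/(1-|g_k|^2)$. We combine the condensate and the excited modes into the measures
$$dN=\Big[|\psi|^2\delta(\mathbf k)+\frac{n_k}{(2\pi)^3}\Big]d^3k,\qquad dK=\Big[\psi^2\delta(\mathbf k)+\frac{\kappa_k}{(2\pi)^3}\Big]d^3k .$$
Let $\tilde V$ be the Fourier transform of $V$. After the constant energy $n\tilde V(0)$ is removed by a phase, the equations of motion [2,4] read
$$i\dot\psi=\Sigma_c\psi+\Delta_0\psi^*,\qquad i\dot g_p=2(p^2+\Sigma_p)g_p+\Delta_p+\Delta_p^*g_p^2 . \tag{4}$$
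Here $\Delta_p=\int\tilde V(\mathbf p-\mathbf k)\,dK$, $\Sigma_p=\int\tilde V(\mathbf p-\mathbf k)\,dN$ and $\Sigma_c=\Sigma_0-2\tilde V(0)|\psi|^2$. Solutions are understood to conserve the density, $\int dN=n$.

Result I is the following statement. As $r_0\to0$, the field $\Delta_p(t)$ converges to a function $\Delta(t)$, uniformly for bounded $p$ and $t$. This function is the unique continuous solution, with $\int dN\le n$, of
$$\Delta(t)=nG(0,t)-2i\int_0^tds\,\Delta(s)\int G(k^2,t-s)\,dN(\mathbf k,s). \tag{5}$$
The limiting state that enters $dN$ is determined by $\Delta$ through
$$i\partial_t\Phi=\mathsf H\Phi,\qquad \mathsf H=\begin{pmatrix}z&\Delta\\-\Delta^*&-z\end{pmatrix},\qquad\Phi(z,0)=I. \tag{6}$$
Specifically, $g_k=\Phi_{12}/\Phi_{22}$ and $n_k=|\Phi_{12}|^2$ at $z=k^2$, while $\psi=\sqrt n\,(\Phi_{11}+\Phi_{12})$ at $z=0$. The potential does not appear in Eqs. (5) and (6). The contact is given by the usual relation $C=|\Delta|^2/4$.

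*Many-Body Solution from the Two-Body $T$-Matrix.* Bosonic pairing Hamiltonians are integrable [9], and a Lax matrix is the established way to find steady states after quenches in fermionic superfluids [10]. We adapt that construction by defining
$$L_3=\frac1{T(z)}+\int\frac{dN}{k^2-z},\qquad L_-=\int\frac{dK}{k^2-z},\qquad L_+=\int\frac{dK^*}{k^2-z}.$$
Equation (5) implies
$$i\partial_t\mathsf L=[\mathsf H,\mathsf L],\qquad \mathsf L=\begin{pmatrix}L_3&-L_-\\L_+&-L_3\end{pmatrix}. \tag{7}$$
At $t=0$ the eigenvectors of $\mathsf L$ are $(F\pm1,F\mp1)^{\mathsf T}$, where
$$F(z)=\sqrt{1-\frac{2nT(z)}{z}}=\sqrt{1-(-z)^{-3/2}} . \tag{8}$$

To obtain the whole evolution, we regard Eq. (6) as a spectral problem on the half-line $t>0$, with $\Delta(t)$ as its potential. Time plays the same role in self-induced transparency [11]. The finite density keeps $\mathsf L$ bounded in time, which forces one of its two eigenvectors to evolve into the decaying solution of Eq. (6). Hence $F$ is the Weyl function of the unknown potential $\Delta(t)$.

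A potential can be recovered from its Weyl function by Krein's method [12]. This gives result II:
$$\Delta(t)=i\gamma_t(t),\qquad \gamma_t(s)+\int_0^th(s-s')\gamma_t(s')\,ds'=-h(s)\quad(0\le s\le t). \tag{9}$$
The kernel satisfies $h(-s)=h(s)^*$, and for $s>0$ it is the everywhere convergent series
$$h(s)=\frac1{2s}\sum_{j\ge1}(-1)^j\binom{1/2}{j}\frac{(2is)^{3j/2}}{\Gamma(3j/2)} .$$
Equation (9) has a unique solution for every $t$. If $\hat h_t$ denotes the operator on $L^2(0,t)$ with kernel $h(s-s')$, the contact at all times is
$$C(t)=-\frac14\frac{d^2}{dt^2}\ln\det(1+\hat h_t). \tag{10}$$

One iteration of Eq. (9) gives
$$C(t)=\frac{t}{2\pi}\Big[1-\frac{\sqrt\pi}{2}t^{3/2}+O(t^3)\Big].$$
The leading term is the known linear growth [3]. The next term is the first many-body correction.

*Long-Time Dynamics.* Since $F$ is explicit, the limit $t\to\infty$ can be computed by nonlinear steepest descent [13]. For a real constant $\theta_0$ given in the supplementary material, we find
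$$\Delta(t)=-\tfrac12e^{i(t+\theta_0)}+O(1/t). \tag{11}$$
This proves the constant modulus and running phase assumed in Ref. [4], and it fixes both constants. In physical units,
$$C(\infty)=\frac{k_*^4}{16}=(16\pi^4)^{1/3}n^{4/3}\approx11.59\,n^{4/3}.$$

Let $\omega_k=k\sqrt{1+k^2}$ and $F_k=\sqrt{1+i/k^3}$. For each $k>0$ there is a phase $\delta_k$ such that
$$2n_k(t)+1=\frac{(2k^2+1)\,\mathrm{Re}F_k+\mathrm{Im}F_k\,\cos(2\omega_kt+\delta_k)}{2\omega_k}+O(1/t). \tag{12}$$
Averaging over time gives Eq. (1). The dispersion $\omega_k$ has the Bogoliubov form seen in Ref. [6]. It is exactly gapless, with velocity $\hbar k_*/2m$. The average falls off as $k^{-5/2}/(4\sqrt2)$ at small $k$ and as $k^{-4}/16$ at large $k$.

The condensate fraction obeys
$$\frac{|\psi(t)|^2}{n}=\frac{2\pi}{\Gamma(1/4)^2\sqrt t}\,\big[1+O(1/t)\big]\approx0.505\sqrt{\frac{t_n}{t}} . \tag{13}$$
Accordingly, the distribution (1) contains all the atoms:
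$$\int\frac{d^3k}{(2\pi)^3}\,\bar n_k=n. \tag{14}$$
The final state therefore has a finite pairing field and no atomic condensate.

*Comments on Comparison with Numerics and Experiment.* The limiting contact agrees with the numerical value $12n^{4/3}$ of Ref. [2]. Equation (13) passes through $10\%$ at $t\approx25t_n$ and keeps falling slowly. It is thus compatible with both reported condensate fractions [2,4], and it shows that $10\%$ is not a limiting value of the zero-range theory.

Substitution in Eq. (1) gives the following values.

| $k/k_n$ | 0.4 | 0.5 | 1 | 2 | 3 |
|---|---|---|---|---|---|
| $\bar n_k$ | 1.48 | 0.793 | 0.0653 | 0.00326 | 0.00063 |

The mean slope of $-\ln\bar n_k$ against $k/k_n$ is $5.2$ on $[0.4,1]$ and $5.0$ on $[0.5,1]$. This accounts for the fitted $\Lambda=5.1$–$5.2$ of Ref. [4]. The slope then drops to $3.0$ on $[1,2]$ and to $1.65$ on $[2,3]$. Within the ansatz, $\Lambda$ is therefore the slope of an algebraic curve over a chosen window, and its value depends on that window.

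Our solution does not explain the measured exponential [1]. It shows that the zero-range pair ansatz has no exponential law in any momentum interval. This supports the numerical finding that higher correlations drive the departure toward exponential decay [6]. Those correlations, together with losses, will also cut off Eq. (13) in a real gas. Equations (9)–(13) give an exact reference against which their effects can be measured.

---

# Supplementary Material

Below, $c$ denotes positive constants and $\sigma_1,\sigma_3$ are Pauli matrices.

## I. Proof of Eq. (2)

We use the following consequence of Ref. [14]. Let $\phi$ be the real resonance function of $\hat H_U=-\nabla^2+U/2$, normalized by $\int U\phi=2\sqrt{4\pi}$. For $u\ge1$, uniformly over functions with $|f_1|,|f_2|\le|U|$,
$$\langle f_1|e^{-iu\hat H_U}|f_2\rangle=(i\pi u)^{-1/2}\langle f_1|\phi\rangle\langle\phi|f_2\rangle+O(u^{-3/2}).$$
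For $u\le1$ the remainder is $O(u^{-1/2})$ by unitarity. It is therefore integrable over $u>0$.

By Duhamel's formula, the left side of Eq. (2) equals
$$\tilde V(\mathbf p-\mathbf k)e^{-2ik^2t}-i\int_0^t\langle Ve_{\mathbf p}|e^{-i\hat Hs}|Ve_{\mathbf k}\rangle\, e^{-2ik^2(t-s)}ds .$$
The first term is $O(r_0)$. By scaling, the matrix element in the second term is
$$r_0^{-1}\langle Ue_{r_0\mathbf p}|e^{-iu\hat H_U}|Ue_{r_0\mathbf k}\rangle,\qquad u=2s/r_0^2 .$$
Define $\chi(q)=\int U\phi\, e_{\mathbf q}\big/\int U\phi$. The leading term of the expansion, multiplied by $-i$, is then $\chi(r_0p)\chi(r_0k)\tau(s)$. The remainder integrates over $s$ to $O(r_0)$. This proves Eq. (2).

## II. Proof of Eq. (5)

**Convergence.** Fix a bounded time interval. By Eq. (4), the pair function $\alpha(\mathbf r)=\int e_{\mathbf k}\,dK$ satisfies
$$i\dot\alpha=\hat H\alpha+2\int e_{\mathbf k}\,(\Delta_k\,dN+\Sigma_k\,dK),\qquad\alpha|_{t=0}=n,$$
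where $\Sigma_k$ is read as $\Sigma_c$ on the condensate. Also $\Delta_p=\langle e_{\mathbf p}|V\alpha\rangle$. Writing $G_{pk}$ for the left side of Eq. (2), we get
$$\Delta_p(t)=nG_{p0}(t)-2i\int_0^tds\int G_{pk}(t-s)\,(\Delta_k\,dN+\Sigma_k\,dK)(s). \tag{S1}$$

The definition of $G$ gives
$$|G(k^2,t)|\le c\min(\sqrt t,1/k),\qquad|G(k^2,t)-G(k^2,t')|\le c|t-t'|^{1/2}. \tag{S2}$$
Density conservation gives $\|\Sigma\|_\infty=O(r_0)$ and $\|\Sigma\|_2\le n\|\tilde V\|_2=O(r_0^{-1/2})$. Splitting the momentum integral at $k=1/r_0$ then gives $\|(k^{-1}+r_0)\Sigma\|_2=O(\sqrt{r_0})$. Since $|\kappa_k|\le n_k+\sqrt{n_k}$, the Cauchy-Schwarz inequality shows that the $\Sigma$ term in Eq. (S1) is $O(\sqrt{r_0})$.

Gronwall's inequality now bounds $\sup_p|\Delta_p|$ independently of $r_0$. Hence $\Delta_p=\chi(r_0p)\tilde\Delta+O(\sqrt{r_0})$, where
$$\tilde\Delta(t)=nG(0,t)-2i\int_0^tds\int\chi(r_0k)G(k^2,t-s)\Delta_k(s)\,dN(\mathbf k,s).$$
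By Eq. (S2) these functions are bounded and equicontinuous. Every sequence $r_0\to0$ therefore has a subsequence on which $\tilde\Delta$ converges uniformly to some $\Delta$.

On this subsequence $\psi$ and $n_k$ converge, uniformly for bounded $k$, to the expressions given below Eq. (6). Fatou's lemma gives $\int dN\le n$ in the limit. Momenta above $k_1$ contribute $O(1/k_1)$ to $\tilde\Delta$ by Eq. (S2). We may thus pass to the limit under the integral, which gives Eq. (5).

**Uniqueness.** The Dyson series for Eq. (6) has the form
$$e^{izt}\Phi(z,t)=\begin{pmatrix}1&0\\0&e^{2izt}\end{pmatrix}+\int_0^t\mathsf Q_t(s)e^{2izs}ds. \tag{S3}$$
The kernel $\mathsf Q_t$ is continuous. It is also locally Lipschitz in $\Delta$ in the supremum norm, because its terms are iterated integrals of products of $\Delta$ and $\Delta^*$ with factorially small bounds.

Take two solutions of Eq. (5) and let $d(t)=\sup_{s\le t}|\Delta(s)-\Delta'(s)|$. Equation (S3) gives $|\psi-\psi'|\le c\,d(t)$. With Plancherel's theorem it also gives $\int|n_k-n_k'|\,k\,dk\le c\,d(t)$. Since $k|G|\le c$, Eq. (5) implies $d(t)\le c\int_0^td(s)ds$, so $d=0$. The limit therefore depends on neither the subsequence nor $U$.

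## III. Proof of Eqs. (7), (9) and (10)

**The Lax equation.** For fixed $z\notin[0,\infty)$, the matrix $\mathsf L(z,t)$ is bounded in $t$. This follows from $\int dN\le n$, from $|\kappa_k|\le n_k+\sqrt{n_k}$, and from $\int d^3k\,|k^2-z|^{-2}<\infty$. By Eqs. (5) and (S2), $\Delta$ grows at most exponentially.

Equation (6) gives
$$i\partial_t\,dN=\Delta\,dK^*-\Delta^*dK,\qquad i\partial_t\,dK=2k^2dK+\Delta\Big[2\,dN+\frac{d^3k}{(2\pi)^3}\Big].$$
The first relation yields the diagonal part of Eq. (7).

For the off-diagonal part, write $\mathcal L f=\int_0^\infty f(t)e^{2iwt}dt$ with $\mathrm{Im}\,w$ large, and define
$$S(z)=2\mathcal L[\Delta L_3(z)]-\frac{in}{z}.$$
Since $\mathcal LG=iT(w)/[2(w-k^2)]$, Eq. (5) is equivalent to $S(w)=0$.

Now transform the equation for $dK$ and integrate it against $(k^2-z)^{-1}-(k^2-w)^{-1}$. Using
$$\frac12\int\frac{d^3k}{(2\pi)^3}\Big[\frac1{k^2-z}-\frac1{k^2-w}\Big]=\frac1{T(z)}-\frac1{T(w)},$$
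we obtain
$$2(w-z)\,\mathcal L[L_-(z)]=S(z)-S(w)=S(z).$$
This is the transform of $i\dot L_-=2zL_-+2\Delta L_3$ with $L_-(z,0)=-n/z$. Complex conjugation gives the equation for $L_+$, and Eq. (7) follows.

**The decaying solution.** At $t=0$ we have $L_3=1/T-n/z$ and $L_\pm=-n/z$. Diagonalizing this matrix and using Eq. (7) gives
$$\mathsf L=\frac FT\,\Psi\sigma_3\Psi^{-1},\qquad\Psi=\Phi F^{\sigma_1/2}=\frac{\Phi}{2\sqrt F}\begin{pmatrix}F+1&F-1\\F-1&F+1\end{pmatrix},\qquad\det\Psi=1. \tag{S4}$$
Let $\mathrm{Im}\,z>0$. Then $(-z)^{-3/2}$ is never real and positive, so $\mathrm{Re}F>0$.

Call the columns $\Psi_1$ and $\Psi_2$. The projector $(I+\Psi\sigma_3\Psi^{-1})/2$ has norm $|\Psi_1||\Psi_2|$, so this product is bounded in $t$. Every solution $(u,v)^{\mathsf T}$ of Eq. (6) obeys
$$\partial_t(|u|^2-|v|^2)=2\,\mathrm{Im}z\,(|u|^2+|v|^2).$$
For $\Psi_1$ the difference $|u|^2-|v|^2$ starts at $\mathrm{Re}F/|F|>0$, so it grows exponentially. Hence $\Psi_2\to0$. Along $\Psi_2$ the difference increases to zero, so it is always negative. Thus $\mu=\Psi_{12}/\Psi_{22}$ satisfies $|\mu|<1$.

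**Behavior at large $z$.** Fix $t>0$ and put $Y=\Psi e^{izt\sigma_3}$. By Eq. (S3) and the Riemann-Lebesgue lemma, the first column of $Y$ tends to $(1,0)^{\mathsf T}$ as $z\to\infty$ with $\mathrm{Im}z\ge0$. For the same reason $\mu\to0$ along the real axis. Being bounded and analytic, $\mu$ then tends to zero throughout the half-plane. The identity $Y_{22}(Y_{11}-\mu Y_{21})=1$ gives $Y\to I$. The symmetry $\Psi(z^*)=\sigma_1\Psi(z)^*\sigma_1$ extends this to the lower half-plane.

The bounded function $\mu$ solves $i\dot\mu=2z\mu+\Delta+\Delta^*\mu^2$. For large $\mathrm{Im}z$ it therefore satisfies
$$\mu(t)=i\int_t^\infty e^{2iz(s-t)}(\Delta+\Delta^*\mu^2)(s)\,ds .$$
Altogether,
$$\lim_{z\to\infty}Y=I,\qquad\Delta(t)=-2\lim_{z\to i\infty}zY_{12}. \tag{S5}$$

**Krein's equation.** The binomial series for Eq. (8) shows that $F=1+2\int_0^\infty h(s)e^{2izs}ds$. Let $\varphi^\pm=\Phi\,(1,\pm1)^{\mathsf T}$. By Eq. (S3) and the conjugation symmetry,
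$$e^{izt}\varphi_1^\pm=1+\int_0^t\gamma^\pm(s)e^{2izs}ds,\qquad\varphi_2^\pm(z)=\pm\varphi_1^\pm(z^*)^* .$$
Only the first-order Dyson term contributes at $s=t$, so $\gamma^+(t)=-i\Delta(t)$.

By Eqs. (S4) and (S5), $e^{izt}(F\varphi^+-\varphi^-)=2\sqrt F e^{izt}\Psi_2$ is $O(e^{2izt})$ for large $\mathrm{Im}z$. Its inverse Laplace transform therefore vanishes on $(0,t)$. The two components give
$$\gamma^-(s)=\gamma^+(s)+2h(s)+2\int_0^sh(s-s')\gamma^+(s')ds',$$
$$\gamma^-(s)=-\gamma^+(s)-2\int_s^th(s-s')\gamma^+(s')ds' .$$
Subtracting one from the other proves Eq. (9), with $\gamma_t=\gamma^+$.

The quadratic form of $1+\hat h_t$ is
$$\frac1\pi\int_{\mathbb R}\mathrm{Re}F(\lambda+i0)\,\Big|\int_0^tf(s)e^{2i\lambda s}ds\Big|^2d\lambda .$$
It is positive for $f\ne0$, because $\mathrm{Re}F\ge0$, with strict inequality outside $[-1,0]$. The Fredholm alternative then gives unique solvability.

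Finally, let $\mathcal R_t$ be the kernel of $\hat h_t(1+\hat h_t)^{-1}$, so that $\mathcal R_t(s,0)=-\gamma_t(s)$. Differentiation with respect to the endpoint, together with the reflection $s\to t-s$, gives
$$\partial_t\ln\det(1+\hat h_t)=\mathcal R_t(t,t)=\mathcal R_t(0,0),\qquad\partial_t\mathcal R_t(0,0)=-|\mathcal R_t(t,0)|^2=-|\Delta|^2 .$$
This is Eq. (10).

## IV. Proof of Eqs. (11)–(14)

Real segments are oriented to the right and rays are oriented outward. Subscripts $\pm$ now denote boundary values from the left and right sides of a contour.

**Step 1: jumps.** Since $\Phi$ is entire in $z$, the matrix $\Psi$ is analytic off $[-1,\infty)$. On that half-line $\Psi_+=\Psi_-e^{i\vartheta\sigma_1}$, where $\vartheta=\arg F_+$ is given by
$$\vartheta=-\frac\pi2\quad(-1<\lambda<0),\qquad\vartheta=\frac12\arctan\lambda^{-3/2}\quad(\lambda>0).$$
At the branch points, $\Psi$ is $O(|z|^{-3/8})$ and $O(|z+1|^{-1/4})$.

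The function $q=\tan\vartheta$ continues analytically from $\lambda>0$ to the sector $|\arg z|\le\pi/4$. There it equals $1+O(z^{3/2})$ at zero and is $O(z^{-3/2})$ at infinity. On $\lambda>0$ the jump factorizes as
$$e^{i\vartheta\sigma_1}=\begin{pmatrix}1&iq\\0&1\end{pmatrix}(\cos\vartheta)^{-\sigma_3}\begin{pmatrix}1&0\\iq&1\end{pmatrix}.$$

**Step 2: deformation.** Let $\omega(z)=\sqrt z\sqrt{z+1}$, which has its cut on $[-1,0]$, and define
$$D(z)=\exp\Big[\frac{\omega(z)}{2\pi i}\int_0^\infty\frac{\ln\cos\vartheta(\lambda)}{\omega(\lambda)(\lambda-z)}d\lambda\Big].$$
Both $D$ and $1/D$ are bounded. On $\lambda>0$ we have $D_+=D_-\cos\vartheta$ and $|D_+|^2=\cos\vartheta$. On $(-1,0)$ we have $D_+D_-=1$. At infinity $D\to e^{i\theta_0/2}$, where
$$\theta_0=\frac1\pi\int_0^\infty\frac{\ln\cos\vartheta(\lambda)}{\omega(\lambda)}\,d\lambda .$$

To expand $D$ at the origin, subtract $-\ln2/(2\sqrt\lambda)$ from $\ln\cos\vartheta/\omega$. The subtracted term is integrated with $\int_0^\infty d\lambda/[\sqrt\lambda(\lambda-z)]=\pi/\sqrt{-z}$. The remainder vanishes at zero and is Hölder continuous of order $1/2$, so its Cauchy integral is a constant plus $O(|z|^{1/2})$. Hence, for a real constant $\beta$,
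$$D(z)=2^{\mp1/4}e^{i\beta\omega}\,[1+O(z)],\qquad\pm\mathrm{Im}z>0. \tag{S6}$$

Set $W=\left(\begin{smallmatrix}1&0\\-iq&1\end{smallmatrix}\right)$ for $0<\arg z<\pi/4$, set $W=\left(\begin{smallmatrix}1&iq\\0&1\end{smallmatrix}\right)$ for $-\pi/4<\arg z<0$, and set $W=I$ elsewhere. Define
$$X=A^{-1}\Psi\,W D^{\sigma_3}e^{i\omega t\sigma_3},\qquad A=e^{i(t+\theta_0)\sigma_3/2}. \tag{S7}$$
By Eq. (S5), $X\to I$ at infinity. It has no jump on $\lambda>0$, and its jump on $(-1,0)$ is $-i\sigma_1$. On the rays $\arg z=\pi/4$ and $\arg z=-\pi/4$ its jumps are, respectively,
$$\begin{pmatrix}1&0\\iqD^2e^{2i\omega t}&1\end{pmatrix},\qquad\begin{pmatrix}1&iqD^{-2}e^{-2i\omega t}\\0&1\end{pmatrix}.$$
The off-diagonal entries are exponentially small away from the origin. Near the origin, Eq. (S6) shows that they equal $\frac{i}{\sqrt2}e^{\pm2i\zeta}[1+O(z)]$, where $\zeta=(t+\beta)\omega(z)$.

**Step 3: approximate solution.** Fix a small $\delta>0$. For $|z|>\delta$ we approximate $X$ by
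$$M=(1+1/z)^{\sigma_1/4},$$
which has the same jump on $(-1,0)$. For $|z|<\delta$ we use the Bessel vectors
$$j_1=\sqrt{\frac{\pi\zeta}8}\begin{pmatrix}J_{-3/4}-iJ_{1/4}\\J_{-3/4}+iJ_{1/4}\end{pmatrix},\qquad j_2=\sqrt{\frac{\pi\zeta}8}\begin{pmatrix}J_{3/4}+iJ_{-1/4}\\J_{3/4}-iJ_{-1/4}\end{pmatrix},$$
with argument $\zeta$. Put
$$a_\pm=e^{i\pi/8}j_1\pm e^{3i\pi/8}j_2,\qquad b_\pm=e^{-i\pi/8}j_1\pm e^{-3i\pi/8}j_2 ,$$
where the subscripts only label the sign. Define a matrix $B$ by its columns:
$$B=\begin{cases}(a_-,\ \sqrt2\,a_+),&\pi/4<\arg z<\pi,\\ \sqrt2\,(b_+,\ a_+),&|\arg z|<\pi/4,\\ (\sqrt2\,b_+,\ b_-),&-\pi<\arg z<-\pi/4 .\end{cases}$$
The matrix $P=MBe^{i\zeta\sigma_3}$ has four properties.

(i) The identities $a_-=\sqrt2b_++ia_+$ and $b_-=\sqrt2a_+-ib_+$ show that its jumps on the two rays are triangular, with off-diagonal entries $\frac i{\sqrt2}e^{\pm2i\zeta}$.

(ii) The power series of the Bessel functions give $j_1(e^{i\pi}\zeta)=e^{-i\pi/4}\sigma_1j_1(\zeta)$ and $j_2(e^{i\pi}\zeta)=e^{-3i\pi/4}\sigma_1j_2(\zeta)$. Hence $B_+=\sigma_1B_-\sigma_1$ on $(-\delta,0)$, and $P$ has the jump $-i\sigma_1$ there.

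(iii) The vector $b_+$ contains only Hankel functions $H^{(2)}$, and $a_+$ contains only $H^{(1)}$. Their asymptotics, together with (i), give $Be^{i\zeta\sigma_3}=I+O(1/\zeta)$ in all three sectors. The Bessel Wronskian gives $\det B=1$.

(iv) For small $\zeta$ we have $B=O(|\zeta|^{-1/4})$. Thus $P^{\pm1}=O\big(|z|^{-1/4}(1+|\zeta|^{-1/4})\big)$.

**Step 4: error estimate.** Let $R=XP^{-1}$ inside the disc $|z|<\delta$ and $R=XM^{-1}$ outside it. Then $R$ has no jump on the real axis, and its singularity at $-1$ is removable. It is $O(|z|^{-3/4})$ at the origin and tends to $I$ at infinity.

Write its jump on the circle and the two rays as $I+E$. On the circle $E=O(1/t)$ by (iii). On the rays outside the disc $E=O(e^{-ct|z|})$. On the rays inside, (i) and (iv) give
$$E=O\big(|z|^{1/2}(1+|\zeta|^{-1/2})e^{-c|\zeta|}\big).$$
Since $|\zeta|$ is comparable to $t|z|^{1/2}$, it follows that
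$$\|E\|_1+\|E\|_\infty+\|E/z\|_1=O(1/t),\qquad\|E/z\|_{5/4}=O(1).$$

The singularity at the origin is integrable, so Cauchy's formula applies:
$$R(z)=I+\frac1{2\pi i}\int\frac{R_-(s)E(s)}{s-z}\,ds . \tag{S8}$$
Because $R_-E\in L^{5/4}$, the boundary value of Eq. (S8) is a linear equation for $R_--I$ in $L^{5/4}$. The Cauchy operator is bounded on $L^p$ for $1<p<\infty$. For large $t$ the equation is therefore a contraction in both $L^{5/4}$ and $L^5$, and its Neumann series gives $\|R_--I\|_5=O(1/t)$.

Hölder's inequality now gives $\|R_-E\|_1+\|R_-E/s\|_1=O(1/t)$. By Eq. (S8), $R=I+O(1/t)$ at any fixed point off the contour. The same bound holds uniformly as $z\to0$ along the positive imaginary axis, where $|s-z|\ge c|s|$. As $z\to i\infty$ we have $z(R-I)=O(1/t)$.

**Step 5: pairing field.** At large $z$, $M_{12}=1/(4z)+O(z^{-2})$. Equation (S7) therefore gives
$$\lim_{z\to i\infty}zY_{12}=e^{i(t+\theta_0)}\big[\tfrac14+O(1/t)\big].$$
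With Eq. (S5), this proves Eq. (11).

**Step 6: momentum distribution.** Choose $\delta<k^2$ and set $z=k^2+i0$, where $F=F_k$ and $\omega=\omega_k$. Undoing Eqs. (S7) and (S4) gives
$$\Phi=A\,[M+O(1/t)]\,e^{-i\omega_kt\sigma_3}Z,\qquad Z=D_+^{-\sigma_3}\begin{pmatrix}1&0\\iq&1\end{pmatrix}F_k^{-\sigma_1/2}.$$
The second column of $Z$ has entries
$$Z_{12}=\frac{1-F_k}{2D_+\sqrt{F_k}},\qquad Z_{22}=\frac{D_+(1+F_k^*)}{2\cos\vartheta\,\sqrt{F_k^*}} .$$
Since $\mathrm{Re}(F_k^2)=1$, we have $1+|F_k|^2=2(\mathrm{Re}F_k)^2$ and $|1-F_k^2|=2\,\mathrm{Re}F_k\,\mathrm{Im}F_k$. Using $|D_+|^2=\cos\vartheta$, we find
$$|Z_{22}|^2-|Z_{12}|^2=1,\qquad|Z_{22}|^2+|Z_{12}|^2=\mathrm{Re}F_k,\qquad2|Z_{12}Z_{22}|=\mathrm{Im}F_k .$$
The entries of $M$ are real and satisfy
$$M_{11}^2-M_{12}^2=1,\qquad M_{11}^2+M_{12}^2=\frac{2k^2+1}{2\omega_k},\qquad2M_{11}M_{12}=\frac1{2\omega_k}.$$
Inserting these relations in
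$$n_k=\big|M_{11}Z_{12}e^{-i\omega_kt}+M_{12}Z_{22}e^{i\omega_kt}\big|^2+O(1/t)$$
proves Eq. (12), with $\delta_k=\arg(Z_{22}/Z_{12})$.

**Step 7: condensate.** For small $z$ on the positive imaginary axis, Eqs. (S6) and (S7) give
$$\Psi=ARMB\,2^{\sigma_3/4}[I+O(z)].$$
We have $\varphi^+=F^{-1/2}\Psi\,(1,1)^{\mathsf T}$ and $B\,2^{\sigma_3/4}(1,1)^{\mathsf T}=2^{5/4}e^{i\pi/8}j_1$.

Let $z\to0$ at fixed $t$. Then $|F|^{-1/2}\sim|z|^{3/8}$ and
$$Mj_1\sim z^{-1/4}\sqrt{\frac\pi8}\;\frac{2^{3/4}\zeta^{-1/4}}{\Gamma(1/4)}\begin{pmatrix}1\\1\end{pmatrix},\qquad|\zeta|\sim(t+\beta)|z|^{1/2}.$$
The powers of $|z|$ cancel, and the $O(z)$ correction drops out. We are left with
$$|\varphi_1^+(0,t)|=\frac{\sqrt{2\pi}}{\Gamma(1/4)}\,t^{-1/4}\,[1+O(1/t)].$$
Since $\psi=\sqrt n\,\varphi_1^+(0,t)$, this proves Eq. (13).

**Step 8: sum rule.** Consider
$$\mathcal G(z)=\frac1{T(z)}\Big[\frac{(2z+1)F(z)}{2\omega(z)}-1\Big].$$
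Both $F$ and $\omega$ change sign across $(-1,0)$, and their ratio is bounded at $-1$. Hence $\mathcal G$ is analytic off $[0,\infty)$. It is $O(|z|^{-3/4})$ at the origin and vanishes at infinity. By Eq. (1), $\mathrm{Im}\,\mathcal G(k^2+i0)=k\bar n_k/4\pi$. Cauchy's formula therefore gives
$$\mathcal G(z)=\int\frac{d^3k}{(2\pi)^3}\frac{\bar n_k}{k^2-z}.$$
As $z\to-\infty$, Eqs. (3) and (8) give $-z\mathcal G(z)\to1/16\pi=n$. This proves Eq. (14).
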